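\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Determination of states by product bases]
{Nearly polynomially many product bases determine all quantum states of a given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a fixed list of $(2r)^{O(1+J)}n^2\log n$ product bases whose outcome probabilities determine every state of $n$ qubits of rank at most $r$ among all states. Here $J$ is of the order of $\log\log\min(2r,n)$. Almost every list of this length distinguishes the states of rank at most $r$ from one another. We also show that at least a constant times $rn$ bases are needed, and that this lower bound improves to the order $r^2n$ for certain ranks growing like a power of $n$.
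\end{abstract}

\maketitle

\section{Introduction}

The problem of recovering a quantum state from the statistics of a few observables goes back to Pauli. In a Hilbert space of finite dimension $d$, it is well understood if arbitrary orthonormal bases may be measured. Mondragon--Voroninski \cite{MV} and Jaming \cite{J} showed that four bases distinguish all pure states from one another; see \cite{CHST} for a survey. Carmeli, Heinosaari, Kech, Schultz and Toigo \cite{CHKST} found five bases that determine each pure state among \emph{all} states. For rank at most $r$, Kech and Wolf \cite{KW} showed that about $4r$ generic bases distinguish the states from one another.

These bases are in general entangled. For a system of $n$ qubits, where $d=2^n$, one would like to measure each qubit separately, and then much less is known. Full tomography takes $3^n$ product bases. Already for two qubits, four product bases do not distinguish the pure states \cite{CHST}. Following Gross, Liu, Flammia, Becker and Eisert \cite{GLFBE}, Liu \cite{L} proved that $O(rd\log^6d)$ Pauli expectation values recover all states of rank at most $r$, and Kalev, Kosut and Deutsch \cite{KKD} showed that such data determine them among all states. The resulting bound for the number of product bases is exponential in $n$. Numerical work on random states by Baldwin, Deutsch and Kalev \cite{BDK} and by Ahn et al.\ \cite{A} suggests that far fewer are enough. In this paper we ask how many product bases are needed if they are fixed in advance and must work for every state of rank at most $r$. We determine the logarithm of this number, for all $n$ and $r\ge2$, up to a factor $O(\log\log n)$.

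Let $\cH=(\C^2)^{\otimes n}$. A \emph{state} is a positive semidefinite operator on $\cH$ of trace one. A \emph{product basis} is the tensor product of $n$ orthonormal bases of $\C^2$. We say that the product bases $\cB_1,\ldots,\cB_m$ \emph{determine} the states of rank at most $r$ if, for any state $\rho$ of rank at most $r$ and any state $\rho'$, the equations
\begin{equation}\label{data}
\langle\rho e,e\rangle=\langle\rho'e,e\rangle,\qquad e\in\cB_1\cup\dots\cup\cB_m,
\end{equation}
imply $\rho=\rho'$. If the implication holds when both states have rank at most $r$, we say that the bases \emph{distinguish} these states. The following is the main result of the paper.

\begin{Thm}\label{main}
Let $n\ge2$ and $r\ge1$, and put
\begin{equation}\label{J}
J=\big\lceil\log_2\log_2\min\{2r,(n+1)^2\}\big\rceil,\qquad
m_0=(2r+1)^{13J+3}(n+1)^2\log_2(2n).
\end{equation}
Then there is a list of at most $m_0$ product bases that determine the states of rank at most $r$. Moreover, for each integer $m\ge m_0$, almost every $m$-tuple of product bases distinguishes these states.
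\end{Thm}

In particular, polynomially many bases in $n=\log_2d$ suffice as long as $r\le n^{O(1/\log\log n)}$, and $(rn)^{O(\log\log n)}$ bases suffice for every $r$. In the other direction we have the following.

\begin{Thm}\label{lower}
Let $q,h\ge0$ be integers with $N:=n-q>2h+1$, and suppose that $r\ge2^{q+1}\sum_{i\le h}\binom Ni$. If $m$ product bases distinguish the states of rank at most $r$, then
\[
m\ge2\cdot3^q\sum_{i\le2h+1}\binom Ni .
\]
\end{Thm}

Taking $h=0$ and $q=\lfloor\log_2r\rfloor-1$, we obtain for $2\le r<2^n$
\begin{equation}\label{lowsimple}
m\ge\tfrac29\,r^{\log_23}\,(n-\log_2r+2)\ge c\,rn,
\end{equation}
where $c>0$ is an absolute constant. Taking $q=0$, $h$ fixed and $r=2\sum_{i\le h}\binom ni$, we obtain $m\ge c_hr^2n$. Thus, in contrast to the case of entangled bases, no bound of the form $r\cdot n^{O(1)}$ can hold.

To prove Theorem \ref{main}, we must show that no nonzero Hermitian operator $X$ with at most $r$ negative eigenvalues has zero diagonal in all our bases. The number of positive eigenvalues is unrestricted. We move a product basis along a curve whose monodromy permutes its $2^n$ vectors transitively. At a general point of the curve, the set of nonzero entries of $X$ is then invariant under the translations of the cube $\{0,1\}^n$. For such a matrix, the bound on the negative eigenvalues becomes a combinatorial condition. This condition lets us isolate one class of nonzero entries by a perturbation taken from a short list.

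Two ingredients of the proof are adapted from earlier work. Triangular submatrices were used to force eigenvalues of both signs by Chen et al.\ \cite{C} and in \cite{KW}. The weights in Lemma \ref{isolate} come from polynomial identity testing. Separating monomials by powers modulo a prime is due to Klivans and Spielman \cite{KS}. Refining weights in rounds of doubling size is due to Agrawal, Gurjar, Korwar and Saxena \cite{AGKS}. Combining hashing with monomials of logarithmic support, so as to obtain a doubly logarithmic exponent, is due to Forbes, Saptharishi and Shpilka \cite{FSS}. We end this section with three remarks.

\begin{Rem}
We do not obtain a bound that is polynomial in both $r$ and $n$. Whether $J$ can be replaced by a constant remains open, as does the correct power of $n$. The numerical constants in \eqref{J} have not been optimized.
\end{Rem}

\begin{Rem}
By compactness, the bases constructed below keep their property under small perturbations, and $\|\rho-\rho'\|$ is bounded by a constant times the error in \eqref{data}. We give no estimate for this constant, and hence none for the number of copies of $\rho$ needed in an experiment.
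\end{Rem}

\begin{Rem}
One cannot restrict oneself to eigenbases of the Pauli matrices. For each of the $3^n$ Pauli bases, choose two of its vectors $e,e'$ that differ in every factor. The vectors $e+e'$ and $e-e'$ have the same statistics in any Pauli basis that shares a factor with the given one. Each Pauli basis shares no factor with exactly $2^n$ others. Hence at least $(3/2)^n$ Pauli bases are needed, even for $r=1$.
\end{Rem}

\section{Two combinatorial lemmas}

Throughout Sections 2--5, $n\ge2$ and $r\ge1$ are fixed, $J$ is given by \eqref{J}, and
\[
R=2r+1,\qquad K=\lfloor\log_2(2r)\rfloor .
\]
We write $[n]=\{1,\ldots,n\}$ and denote the symmetric difference of sets by $\sd$. Let $\cC_r$ be the set of operators on $\cH$ that either are Hermitian with at most $r$ negative eigenvalues, or have rank at most $2r$. Operators of the second kind need not be Hermitian; they are used for the last assertion of Theorem \ref{main}. The set $\cC_r$ is closed and invariant under multiplication by positive numbers.

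A \emph{weight} is a vector $w=(w_1,\ldots,w_n)$ of positive integers. For $A\subset[n]$ we put $w(A)=\sum_{j\in A}w_j$, and we use the same notation for other integer vectors. If $\cS$ is a nonempty family of nonempty subsets of $[n]$, then $\cS_w$ denotes the set of its members of least weight. We call $\cS$ \emph{admissible} if the following two conditions hold for every weight $w$:
\begin{enumerate}
\item[(a)] Every member of $\cS_w$ has at most $K$ elements.
\item[(b)] The subsets of members of $\cS_w$ have, altogether, at most $R$ different weights.
\end{enumerate}

\begin{Lem}\label{pattern}
Let $X\in\cC_r$, and let $(X_{A,B})$ be its matrix in an orthonormal basis indexed by the subsets of $[n]$. Suppose that $\cS$ is a nonempty family of nonempty sets such that
\begin{equation}\label{cayley}
X_{A,B}\ne0\iff A\sd B\in\cS .
\end{equation}
Then $\cS$ is admissible.
\end{Lem}

\begin{proof}
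Fix a weight $w$, and let $\mu$ be the least weight of a member of $\cS$. By \eqref{cayley},
\begin{equation}\label{light}
X_{A,B}=0\quad\text{whenever}\quad w(A\sd B)<\mu .
\end{equation}

Let $S\in\cS_w$, and consider the principal submatrix indexed by the subsets of $S$. Its nonzero entries are exactly those in the positions $(A,S\setminus A)$. It therefore has rank $2^{|S|}$. If it is Hermitian, it is a direct sum of $2^{|S|-1}$ blocks of signature $(1,1)$. In both cases in the definition of $\cC_r$ we obtain $2^{|S|}\le2r$, which proves (a).

Let $\nu_1<\dots<\nu_L$ be the weights of the subsets of members of $\cS_w$. Choose $A_i\subset S_i\in\cS_w$ with $w(A_i)=\nu_i$, and put $B_i=S_i\setminus A_i$. Then $X_{A_i,B_i}\neq0$. For $i<k$ we have
\[
w(A_i\sd B_k)\le\nu_i+\mu-\nu_k<\mu,
\]
and so $X_{A_i,B_k}=0$.Hence the rows of $X$ indexed by $A_1,\ldots,A_L$ are linearly independent. If $X$ has rank at most $2r$, this proves (b).

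Suppose that $X$ is Hermitian with at most $r$ negative eigenvalues. Write $X=X_+-X_-$, with $X_\pm\ge0$ and $X_-$ of rank at most $r$. Let $E$ be spanned by the basis vectors indexed by those $A_i$ for which $\nu_i<\mu/2$. By the independence just proved, $X$ is injective on $E$. By \eqref{light}, $\langle Xv,v\rangle=0$ for $v\in E$. If $v\in E$ and $X_-v=0$, then $\langle X_+v,v\rangle=0$, so that $Xv=0$ and $v=0$. Thus $\dim E\le r$, that is, at most $r$ of the $\nu_i$ are smaller than $\mu/2$. The set of the $\nu_i$ is invariant under $\nu\mapsto\mu-\nu$, and therefore $L\le2r+1$.
\end{proof}

\begin{Lem}\label{isolate}
There is a set $\cW$ of at most $R^{6J+1}\log_2(2n)$ weights, all with entries smaller than $(n+1)R^{7J}$, with the following property. For every admissible family $\cS$ there is $w\in\cW$ such that $\cS_w$ has exactly one member.
\end{Lem}

\begin{proof}
We first construct $\cW$. A random map $\pi\colon[n]\to\{0,\ldots,R^2-1\}$ fails to be injective on a given set of at most $R$ elements with probability at most $\binom R2/R^2<1/2$. There are at most $n^R$ subsets of $[n]$ with $\min(R,n)$ elements. Hence there is a collection $\Pi$ of at most $\lceil R\log_2n\rceil\le R\log_2(2n)$ such maps, with the property that every set of at most $R$ elements is mapped injectively by one of them.

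Choose a prime $p$ with $R^6/2<p\le R^6$. For $\pi\in\Pi$ and $c\in\{0,\ldots,p-1\}$, let $h^{\pi,c}_j\in\{0,\ldots,p-1\}$ be the residue of $c^{\pi(j)}$ modulo $p$, with $0^0=1$. Given $\pi$ and $c_1,\ldots,c_J$, define
\begin{equation}\label{rec}
w^0=(1,2,\ldots,n),\qquad w^{i+1}=Kp\,w^i+h^{\pi,c_{i+1}} .
\end{equation}
Let $\cW$ consist of all the weights $w^J$ obtained in this way. Then $|\cW|\le|\Pi|\,p^J$. Since $w^{i+1}_j+1\le Kp\,(w^i_j+1)$ and $Kp\le R^7$, the entries satisfy the stated bound.

Now let $\cS$ be admissible, and let $I$ be the union of the members of $\cS_{w^0}$. The entries of $w^0$ are distinct, so (b) gives $|I|\le R$. Fix $\pi\in\Pi$ that is injective on $I$. If $J=0$, then $r=K=1$. In this case $\cS_{w^0}$ consists of singletons of equal weight, and we are done. Assume that $J\ge1$, and put
\[
b=\max\Big\{1,\Big\lfloor\frac{\log_2R}{\log_2(n+1)}\Big\rfloor\Big\}.
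\]
By \eqref{J}, either $2^J\ge\log_2(2r)$ or $2^J\ge2\log_2(n+1)$. Since $b\ge1$ and $2b\log_2(n+1)\ge\log_2R$, we have in both cases
\begin{equation}\label{enough}
2^Jb\ge K .
\end{equation}

Let $\cD_i$ be the family of all sets that have at most $2^ib$ elements and lie in a member of $\cS_{w^i}$. We shall choose $c_1,\ldots,c_J$ successively so that
\begin{equation}\label{ind}
\cS_{w^i}\subset\cS_{w^0},\qquad|\cD_i|\le R,
\end{equation}
and so that, for $i\ge1$, the weight $w^i$ is injective on $\cD_i$.

Consider first $i=0$. If $b=1$, then $w^0$ is injective on $\cD_0$, and $|\cD_0|\le R$ by (b). If $b>1$, then $|\cD_0|\le(n+1)^b\le R$.

Suppose that \eqref{ind} holds for some $i<J$. Let $\cE$ be the family of all sets that have at most $2^{i+1}b$ elements and lie in a member of $\cS_{w^i}$. Each of these is a union of two members of $\cD_i$, so $|\cE|\le R^2$. Two distinct sets $A,B\in\cE$ are subsets of $I$. Consequently
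\[
\sum_{j\in A}x^{\pi(j)}-\sum_{j\in B}x^{\pi(j)}
\]
is a nonzero polynomial over $\mathbb F_p$ of degree less than $R^2$. Together these polynomials have at most $\binom{R^2}2R^2<p$ roots. Choose $c_{i+1}$ to be none of these roots, and write $h=h^{\pi,c_{i+1}}$. Then $h$ is injective on $\cE$.

By (a), we have $0\le h(A)<Kp$ for every subset $A$ of a member of $\cS_{w^i}$. This has two consequences. First, for $A\in\cE$, the number $h(A)$ is the residue of $w^{i+1}(A)$ modulo $Kp$, so $w^{i+1}$ is injective on $\cE$. Second, let $\mu$ be the minimum of $w^i$ on $\cS$. Then $w^{i+1}(S)<Kp(\mu+1)$ for $S\in\cS_{w^i}$, whereas $w^{i+1}(S)\ge Kp(\mu+1)$ for all other $S\in\cS$. Hence $\cS_{w^{i+1}}\subset\cS_{w^i}$, and therefore $\cD_{i+1}\subset\cE$. Thus $w^{i+1}$ is injective on $\cD_{i+1}$. Condition (b), applied to $w^{i+1}$, now gives $|\cD_{i+1}|\le R$. This completes the induction.

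By (a) and \eqref{enough}, $\cS_{w^J}\subset\cD_J$. The weight $w^J$ is thus both constant and injective on $\cS_{w^J}$, and so this family has only one member.
\end{proof}

\section{Preliminaries}

Let $\fsl$ be the space of complex $2\times2$ matrices of trace zero. It is spanned by the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\sqrt{-1}\\\sqrt{-1}&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $u=(u_1,\ldots,u_n)\in(\fsl)^n$ and $T\subset[n]$, let $u_T$ be the tensor product that has $u_j$ in the $j$th place for $j\in T$, and the identity in all other places.

Suppose that every $u_j$ is Hermitian and nonzero. The eigenvectors of the $u_j$ then define a product basis $\cB(u)$, which is unique up to order and phases. Every product basis arises in this way. The $2^n$ operators $u_T$ span the algebra of operators that are diagonal in $\cB(u)$. Hence, for any operator $X$,
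\begin{equation}\label{diag}
\langle Xe,e\rangle=0\ \text{ for all }e\in\cB(u)
\iff
\tr(Xu_T)=0\ \text{ for all }T\subset[n].
\end{equation}
When this holds, we say that $\cB(u)$ \emph{annihilates} $X$.

By a \emph{family} we mean a polynomial map $(t,s)\mapsto u(t,s)\in(\fsl)^n$, of degree at most one in $t$, whose components are Hermitian and nonzero for all real $t$ and $s$. The next lemma allows us to work with Taylor coefficients in $s$ in place of bases.

\begin{Lem}\label{sample}
Let $\mathcal U$ be a finite set of families, and let $D\ge0$ be an integer. Suppose that $X=0$ is the only element of $\cC_r$ for which
\begin{equation}\label{jets}
\tr\big(Xu_T(t,s)\big)\equiv0\pmod{s^{D+1}}\qquad\text{for all }u\in\mathcal U,\ T\subset[n],
\end{equation}
as polynomials in $t$ and $s$. Then, for all sufficiently small $\delta>0$, no nonzero element of $\cC_r$ is annihilated by all the bases
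\[
\cB\big(u(k,i\delta)\big),\qquad u\in\mathcal U,\quad k=0,\ldots,n,\quad i=0,\ldots,D .
\]
\end{Lem}

\begin{proof}
Otherwise there are a sequence of positive numbers $\delta\to0$ and operators $X_\delta\in\cC_r$ of norm one that are annihilated by the corresponding bases. Passing to a subsequence, we may assume that $X_\delta\to X\in\cC_r$, with $X\ne0$. Fix $u$ and $T$. The polynomial $F_\delta(t,s)=\tr(X_\delta u_T(t,s))$ has degree at most $n$ in $t$. By \eqref{diag}, $F_\delta(t,i\delta)$ vanishes at $n+1$ values of $t$, and hence for all $t$. For fixed $t$, the divided differences of $F_\delta(t,\cdot)$ at the nodes $0,\delta,\ldots,i\delta$ therefore vanish for $0\le i\le D$. The $F_\delta$ have bounded degree and converge coefficientwise. So these divided differences converge to the Taylor coefficients of $\tr(Xu_T(t,\cdot))$ at $0$. Thus $X$ satisfies \eqref{jets}, a contradiction.
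\end{proof}

\section{A pencil of product bases, its monodromy, and its perturbations}

For real $t$ and $j\in[n]$, put
\[
Z_j(t)=\sigma_3+(t-j)\sigma_1,\qquad\lambda_j(t)=\sqrt{1+(t-j)^2}.
\]
The eigenvalues of $Z_j(t)$ are $\pm\lambda_j(t)$. The orthogonal projections onto the vectors of $\cB(Z(t))$ are
\[
P_A(t)=\bigotimes_{j=1}^n\frac12\Big(1+\epsilon_j(A)\frac{Z_j(t)}{\lambda_j(t)}\Big),\qquad A\subset[n],
\]
where $\epsilon_j(A)=-1$ if $j\in A$ and $\epsilon_j(A)=1$ otherwise.

\begin{Lem}\label{monodromy}
For every operator $X$ on $\cH$ there is a family $\cS$ of subsets of $[n]$ such that, for all real $t$ outside a discrete set,
\[
P_A(t)XP_B(t)\neq0\iff A\sd B\in\cS .
\]
\end{Lem}

\begin{proof}
The branch points of $\lambda_j$ are $j\pm\sqrt{-1}$, and these $2n$ points are distinct. Analytic continuation along a loop that encloses $j+\sqrt{-1}$ and no other branch point changes the sign of $\lambda_j$ and preserves the other $\lambda_k$. It carries $P_AXP_B$ to $P_{A\sd\{j\}}XP_{B\sd\{j\}}$. One of these functions therefore vanishes identically if and only if the other does. It follows that $P_AXP_B\equiv0$ if and only if $P_{A\sd B}XP_\emptyset\equiv0$. Let $\cS$ consist of the sets $S$ with $P_SXP_\emptyset\not\equiv0$. The lemma follows, since each of the finitely many real-analytic functions $P_AXP_B$ either vanishes identically or has a discrete zero set.
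\end{proof}

We now perturb the pencil, moving the different qubits to different orders. For $1\le l\le2^K$ and a weight $w$, define a family $u^{w,l}$ by
\begin{equation}\label{family}
u^{w,l}_j(t,s)=Z_j(t)+s^{w_j}Y^l_j,\qquad Y^l_j=\sigma_1+l^{2^j}\sigma_2 .
\end{equation}
Its components are nonzero, because the coefficient of $\sigma_3$ is always $1$.

\begin{Lem}\label{span}
If $S\subset[n]$ and $|S|\le K$, then the tensors $\bigotimes_{j\in S}Y^l_j$, for $1\le l\le2^K$, span $\bigotimes_{j\in S}(\C\sigma_1+\C\sigma_2)$.
\end{Lem}

\begin{proof}
In the basis formed by the tensor products of $\sigma_1$ and $\sigma_2$, the $l$th tensor has coordinates $l^{e(U)}$, $U\subset S$, where $e(U)=\sum_{j\in U}2^j$. These $2^{|S|}$ exponents are distinct. By Descartes' rule of signs, a nontrivial real linear combination of the monomials $x^{e(U)}$ has fewer than $2^{|S|}\le2^K$ positive roots. Hence the matrix $(l^{e(U)})$ has rank $2^{|S|}$.
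\end{proof}

The following proposition shows that a unique set of least weight is detected by a single Taylor coefficient.

\begin{Pro}\label{detect}
Let $X$ be an operator, and let $\cS$ be the family given by Lemma \ref{monodromy}. Suppose that, for some weight $w$, there is a unique member $S$ of $\cS$ of least weight, and that $|S|\le K$. Then there are $l$ and $T\subset[n]$ such that the coefficient of $s^{w(S)}$ in $\tr(Xu^{w,l}_T(t,s))$ is a nonzero polynomial in $t$.
\end{Pro}

\begin{proof}
Fix a real $t$ for which the conclusion of Lemma \ref{monodromy} holds, and omit it from the notation. For $U\subset[n]$, let $\mathcal A_U$ be the space of operators $G$ such that $P_AGP_B=0$ unless $A\sd B\subset U$. This space is the tensor product of the full matrix algebras in the places $j\in U$ and the algebras $\C1+\C Z_j$ in the other places. By the choice of $t$,
\begin{equation}\label{orth}
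\tr(XG)=0\ \text{ for all }G\in\mathcal A_U
\iff U\text{ contains no member of }\cS .
\end{equation}

Expanding the tensor product, we have
\[
\tr\big(Xu^{w,l}_T\big)=\sum_{U\subset T}s^{w(U)}\tr\big(XY^l_UZ_{T\setminus U}\big),
\]
and $Y^l_UZ_{T\setminus U}\in\mathcal A_U$. The entries of $w$ are positive, so $S$ is the only set of weight $w(S)$ that contains a member of $\cS$. Hence, for $T\supset S$, the coefficient of $s^{w(S)}$ is $\tr(XY^l_SZ_{T\setminus S})$.

Suppose that these numbers vanish for all $l$ and all $T\supset S$. The matrices $1,Z_j,\sigma_1,\sigma_2$ form a basis of the space of $2\times2$ matrices. So $\mathcal A_S$ is spanned by the tensor products $G$ that have one of these four matrices in each place $j\in S$, and $1$ or $Z_j$ in each other place. If every factor of $G$ in the places $j\in S$ is $\sigma_1$ or $\sigma_2$, then $\tr(XG)=0$ by our supposition and Lemma \ref{span}. Otherwise $G\in\mathcal A_{S\setminus\{j\}}$ for some $j\in S$, and $\tr(XG)=0$ by \eqref{orth}. Thus $\tr(XG)=0$ for all $G\in\mathcal A_S$. This contradicts \eqref{orth}, since $S\in\cS$.
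\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a statement about the whole cone $\cC_r$.

\begin{Thm}\label{cone}
There is a list of at most $m_0$ product bases such that no nonzero element of $\cC_r$ is annihilated by all of them.
\end{Thm}

\begin{proof}
Let $\cW$ be given by Lemma \ref{isolate}. Let $\mathcal U$ consist of the families \eqref{family} with $w\in\cW$ and $1\le l\le2^K$, and put $D=(n+1)R^{7J+1}-1$.

We verify the hypothesis of Lemma \ref{sample}. Suppose that $X\in\cC_r$ is nonzero and satisfies \eqref{jets}, and let $\cS$ be given by Lemma \ref{monodromy}. Since $X\ne0$, the family $\cS$ is nonempty. Setting $s=0$ in \eqref{jets} and using \eqref{diag}, we see that $\cB(Z(t))$ annihilates $X$ for all real $t$. Hence $\emptyset\notin\cS$. For a general real $t$, the matrix of $X$ in the basis $\cB(Z(t))$ satisfies \eqref{cayley}, so $\cS$ is admissible by Lemma \ref{pattern}.

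By Lemma \ref{isolate}, there is $w\in\cW$ such that $\cS_w$ has a single member $S$. We have $|S|\le K$, and so
\[
w(S)<K(n+1)R^{7J}\le D+1 .
\]
Proposition \ref{detect} now contradicts \eqref{jets}.

Lemma \ref{sample} therefore applies. Since $2^K<R$, the number of bases that it provides is at most
\[
2^K|\cW|\,(n+1)(D+1)\le R^{13J+3}(n+1)^2\log_2(2n)=m_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the bases of Theorem \ref{cone}. Suppose that the states $\rho$ and $\rho'$ satisfy \eqref{data}, and that $\rho$ has rank at most $r$. The Hermitian form of $X=\rho'-\rho$ is nonnegative on $\ker\rho$, so $X$ has at most $r$ negative eigenvalues. It is annihilated by all the bases, and hence $X=0$.

For the second assertion, let $m\ge m_0$. Let $\Sigma$ be the set of all $(u^1,\ldots,u^m)\in(\fsl)^{nm}$ for which there is a nonzero operator $X$ of rank at most $2r$ with $\tr(Xu^k_T)=0$ for all $k$ and $T$. The operators of rank at most $2r$ define a complex projective variety, so $\Sigma$ is Zariski closed. By Theorem \ref{cone} and \eqref{diag}, it is a proper subset. The Hermitian tuples are a real form of $(\fsl)^{nm}$, and they therefore meet $\Sigma$ in a set of measure zero. The difference of two states of rank at most $r$ has rank at most $2r$. Thus every $m$-tuple of product bases outside this null set distinguishes these states.
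\end{proof}

\section{Proof of Theorem \ref{lower}}

Write $\cH=(\C^2)^{\otimes q}\otimes(\C^2)^{\otimes N}$. Let $e_x$, $x\in\{0,1\}^N$, be the standard basis of the second factor, and let $|x|$ be the number of ones in $x$. Put $\tau=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $S\subset[N]$ with $|S|\le2h+1$, let $G_S$ be the $N$-fold tensor product with $\sigma_3$ in the places $j\in S$ and $\tau$ in the other places. Consider the real vector space $\mathcal L$ of Hermitian operators
\[
X=G+G^*,\qquad G=\sum_{|S|\le2h+1}M_S\otimes G_S,\quad M_S\in(\fsl)^{\otimes q}.
\]
Since $N>2h+1$, each $G_S$ has at least one factor $\tau$. The $G_S$ and the $G_S^*$ are thus distinct members of the basis of $(\fsl)^{\otimes N}$ formed from $\tau$, $\sigma_3$ and $\tau^*$. Hence
\[
\dim_{\mathbb R}\mathcal L=2\cdot3^q\sum_{i\le2h+1}\binom Ni .
\]

If the $(x,y)$ entry of $G_S$ is nonzero, then $x_j=y_j$ for $j\in S$, and $(x_j,y_j)=(0,1)$ for $j\notin S$. It follows that $|x|+(N-|y|)=|S|\le2h+1$, so that $|x|\le h$ or $|y|\ge N-h$. Consequently the Hermitian form of each $X\in\mathcal L$ vanishes on the subspace
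\[
(\C^2)^{\otimes q}\otimes\operatorname{span}\{e_x:h<|x|<N-h\}.
\]
This subspace has codimension $2^{q+1}\sum_{i\le h}\binom Ni\le r$. So $X$ has at most $r$ positive and at most $r$ negative eigenvalues. As $\tr X=0$, every nonzero $X\in\mathcal L$ is a multiple of the difference of two distinct states of rank at most $r$.

Finally, $\mathcal L\subset(\fsl)^{\otimes n}$, so $\tr(Xu_T)=0$ for all $X\in\mathcal L$ whenever $T\ne[n]$. By \eqref{diag}, annihilation by a product basis imposes at most one real linear condition on $\mathcal L$. If $m<\dim_{\mathbb R}\mathcal L$, then some nonzero $X\in\mathcal L$ is annihilated by all $m$ bases, and they do not distinguish the states of rank at most $r$. This proves Theorem \ref{lower}.\qed

\end{document}
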